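\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mc}{\mathcal}
\newcommand{\les}{\lesssim}
\newcommand{\dd}{\,d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title[Dispersion for Random Potentials]{A Short Proof of Dispersion for a Semilinear Schr\"odinger Equation with Random Potential}
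\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q41, 35Q55, 35R60, 60J25}

\begin{document}
\begin{abstract}
A theorem of Beceanu and Soffer states that solutions of a weakly coupled Hartree equation disperse when a localized external potential is driven by a Markov process: endpoint Strichartz estimates hold in mean square, and the mean energy is bounded and converges.

We give a short proof of this theorem and of its linear counterpart, including the sharp decay rate. The main step is to test the equation of the time-integrated density matrix $F$ against $F(1+F)^{-1}$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Statement of the problem}
Following Beceanu--Soffer \cite{BeSo2}, consider on $\R^d$, $d\geq 3$, the equation
\be\label{nonlin}
i\partial_t\psi-\Delta\psi+V(x,X_t)\psi+\epsilon(\chi\ast|\psi|^2)\psi=0,\qquad \psi(0)=\psi_0,
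\ee
and its linear version with a source,
\be\label{lin}
i\partial_t\psi-\Delta\psi+V(x,X_t)\psi=\Psi,\qquad \psi(0)=\psi_0.
\ee
The potential may be large, and the operators $H_y:=-\Delta+V(\cdot,y)$ may have eigenvalues and threshold resonances. One wants to show that the fluctuations of $X_t$ force solutions to disperse regardless.

\medskip\noindent\textbf{Assumptions:}
1. The \textbf{driving process} $(X_t)_{t\geq0}$ is a time-homogeneous Markov process on $(\Omega,\mathbb P)$, with continuous paths in a compact Hausdorff space $Y$ and natural filtration $(\mc F_t)$. The law of $X_0$ is arbitrary and may be a Dirac mass.

The transition probabilities have densities $P_t(y,y')$ with respect to a measure $\mu$ on $Y$, and $P_t=e^{-tA}$ with $A\geq0$ self-adjoint on $L^2(Y,\mu)$. Thus $P_t(y,y')$ is symmetric, is a probability density in each variable, and
\be\label{markov}
\E\{b(X_t)\mid\mc F_s\}=(P_{t-s}b)(X_s),\qquad s<t.
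\ee
Of conditions C1--C5 in \cite{BeSo2} we need only the following parts.

\smallskip
\noindent C2. As $t\to\infty$, the kernel $P_t(y,y')$ converges in $L^\infty_yL^1_{y'}\cap L^\infty_{y'}L^1_y$.

\noindent C3. $P_t$ is bounded from $L^1(Y)$ to $L^\infty(Y)$ for each $t>0$.

\noindent C5. The null space of $A$ is spanned by a positive integrable function $h$, the \textbf{ground state}.
\smallskip

2. The \textbf{potentials} $V_y=V(\cdot,y)$ are real-valued and $V\in C_y(L^1_x\cap L^\infty_x)$. Pointwise values refer to a version of $V$ that is continuous in $y$ uniformly in $x$. We impose the second half of Assumption 1 of \cite{BeSo2}, in which $\supp h$ is the essential support, $\supp h=\supp\mu$.

\begin{assumption}[Nontrivial randomness]\label{nontrivial}
For some nonempty open set $\mc O\subset\R^d$ and almost every $(x_1,x_2)\in\mc O\times\R^d$, the function $y\mapsto V(x_1,y)-V(x_2,y)$ is not constant on $\supp h$.
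\end{assumption}

3. The \textbf{interaction} $\chi\in L^{d/2,\infty}$ is real and even, and $\epsilon\in\R$.

4. The \textbf{data} do not anticipate the process: $\psi_0$ is $\mc F_0$-measurable and $\Psi$ is adapted. Adapted processes are always taken to be progressively measurable.

\subsection{Main results}
Let
$$
p=\frac{2d}{d-2},\qquad p'=\frac{2d}{d+2}
$$
be the endpoint Strichartz exponents, and define the \textbf{energy} by
$$
E(y,f)=\frac12\int_{\R^d}|\nabla f|^2+V_y|f|^2\dd x+\frac\epsilon4\int_{\R^d}(\chi\ast|f|^2)|f|^2\dd x.
$$
Under the assumptions above we prove the following statements, which are Theorems 1.1 and 1.2 of \cite{BeSo2}.

\begin{theorem}[Main result]\label{main}
There exists $\theta>0$, depending only on $d$, $A$, and $V$, with the following property. Suppose that $\psi_0\in L^2_\omega L^2_x$ and
\be\label{small}
|\epsilon|\,\|\chi\|_{L^{d/2,\infty}}\|\psi_0\|_{L^2_x}^2\leq\theta\quad\text{almost surely.}
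\ee
Then, with probability one, \eqref{nonlin} has a unique global mild solution in $C_tL^2_x\cap L^2_{t,loc}L^{p,2}_x$, and $\|\psi(t)\|_{L^2_x}=\|\psi_0\|_{L^2_x}$ for all $t\geq0$. If $\tilde\psi$ is a second such solution, then
\be\label{lip}
\E\|\psi\|_{L^2_tL^{p,2}_x}^2\les\E\|\psi_0\|_{L^2_x}^2,\qquad
\E\|\psi-\tilde\psi\|_{L^2_tL^{p,2}_x}^2\les\E\|\psi_0-\tilde\psi_0\|_{L^2_x}^2.
\ee
The solution scatters: $e^{it\Delta}\psi(t)$ almost surely converges in $L^2_x$ as $t\to\infty$.

If, moreover, $A[hV]\in L^\infty_yL^{d/2,\infty}_x$ and $h^{1/2}\nabla\psi_0\in L^2_\omega L^2_x$, then
\be\label{energy}
\sup_{t\geq0}\big|\E\{h(X_t)E(X_t,\psi(t))\}\big|\les\E\|h(X_0)^{1/2}\nabla\psi_0\|_{L^2_x}^2+\E\|\psi_0\|_{L^2_x}^2,
\ee
and $\E\{h(X_t)E(X_t,\psi(t))\}$ has a limit as $t\to\infty$.
\end{theorem}

\begin{theorem}\label{linear}
The solution of \eqref{lin} satisfies
\be\label{strichartz}
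\E\|\psi\|_{L^2_tL^{p,2}_x}^2\les\E\|\psi_0\|_{L^2_x}^2+\E\|\Psi\|_{L^2_tL^{p',2}_x}^2
\ee
and, for every $t\geq0$,
\be\label{decay}
\E\|\psi(t)\|_{L^2_x+L^\infty_x}^2\les\la t\ra^{-d}\Big[\E\|\psi_0\|_{L^1_x\cap L^2_x}^2+\sup_{s\geq0}\la s\ra^d\,\E\|\Psi(s)\|_{L^1_x\cap L^2_x}^2\Big].
\ee
When $\Psi=0$, the statement about energy in Theorem \ref{main} holds with $\epsilon=0$, for data of any size.
\end{theorem}

\begin{remark}
In \cite{BeSo2} the exponents are printed as $6$ and $6/5$, which are the values of $p$ and $p'$ for $d=3$.

Condition \eqref{small} is the hypothesis $|\epsilon|<\epsilon_0(\|\psi_0\|_{L^2})$ of \cite{BeSo2}, with the mass bounded path by path. This agrees with the normalization $\|\psi\|_{L^2_x}=1$ made there, and with the restatement of the theorem at the end of that paper, which uses $\|\psi_0\|_{L^\infty_\omega L^2_x}$. Ensembles of unbounded mass, also mentioned there, are allowed in Theorem \ref{linear}, but the nonlinear theorem is false for them. Indeed, take $\chi=|x|^{-2}$ and $\psi_0=\lambda(X_0)f$, with $0\neq f\in C_c^\infty$ and $\lambda(X_0)\in L^2_\omega\setminus L^4_\omega$. For every $\epsilon>0$, \eqref{energy} then fails at $t=0$.
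\end{remark}

\subsection{Motivation and history of the problem}
The linear problem goes back to Pillet. In \cite{Pil1} he derived a closed equation for the averaged density matrix. In \cite{Pil2} he proved the absence of bound states and asymptotic completeness for short-range Markovian potentials. Strichartz estimates for a potential in sufficiently fast Brownian motion were obtained in \cite{BeSo1}, by summing the Duhamel series. We refer to \cite{BeSo2} for the physical motivation and for further references.

The only proof of Theorems \ref{main} and \ref{linear} that we know is the one in \cite{BeSo2}. It first treats the averaged wave function, by the Fredholm alternative and a weighted operator-valued Wiener theorem. It then turns to the averaged density matrix. There the potential $V_y(x_1)-V_y(x_2)$ does not decay, so the Kato--Birman operator is not a compact perturbation of the identity. That operator is factored and then inverted in a family of Banach algebras constructed for the purpose.

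The proof below dispenses with all of these steps and uses no result from \cite{BeSo2}. Its outside ingredients are the free Strichartz estimates, unique continuation for $|\Delta u|\leq C|u|$, and standard inequalities.

Several of its ideas are borrowed. The averaged equation is Pillet's, and so is the principle that dissipation together with unique continuation excludes stationary states. Lemma \ref{unique} is an $L^p$ form of the step for which \cite{BeSo2} invokes \cite[Lemma 5.6]{Pil2}. Its proof uses the familiar device of adding a variable to obtain an elliptic equation, as in \cite{Lin}. Lemma \ref{log} is an operator version of Moser's logarithmic estimate \cite{Mos}, with a bounded test function, as in the theory of elliptic equations with $L^1$ data \cite{BoGa}. Its use in the present problem is the main new point.

Arguing by contradiction and compactness is classical in proofs of the limiting absorption principle \cite{Eid}. The passage from local decay to Strichartz estimates follows Rodnianski--Schlag \cite{RoSc}. The passage to pointwise decay is a variant of Sj\"ostrand's commutator argument \cite{Sjo}; see also \cite{ShSu}. The nonlinear estimates and the formal energy identity are those of \cite{BeSo2}.

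\subsection{Notations}
Implicit constants in $\les$ do not depend on the data or on the law of $X_0$. Time ranges over $[0,\infty)$ unless otherwise stated. We write $L^{q,r}$ for Lorentz spaces, $\|\cdot\|_q$ for the norm of $L^q(\R^d)$, and $\la f,g\ra=\int\overline fg\dd x$.

Operators are identified with their kernels, and $|f\ra\la g|$ has kernel $f(x_1)\overline{g(x_2)}$. The trace and Hilbert--Schmidt classes are $\mathfrak S_1$ and $\mathfrak S_2$. Finally,
$$
k(t)=\la t\ra^{-d/2},\qquad (\mc D\Phi)(t)=\int_0^te^{-i(t-s)\Delta}\Phi(s)\dd s.
$$
Since $d\geq3$, we have $k\in L^1$ and $k\ast k\les k$. A function of $y$ that multiplies a process is evaluated at $X_t$; for instance, $(V\psi)(t)=V_{X_t}\psi(t)$.

\subsection{Conditions on the process and on the potential}\label{conditions}
We record the consequences of the assumptions that will be used.

By C2 and Schur's test, $P_t$ converges in operator norm on $L^2(Y)$. By C5 and the spectral theorem, the limit is the orthogonal projection onto $h$. Hence $A$ has a spectral gap $\gamma>0$. Letting $t\to\infty$ in $\int P_t(y,y')\dd\mu(y')=1$ shows that \emph{$h$ is constant}. So $\mu$ is finite, and we normalize $\mu(Y)=1$ and $h=1$.

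For square-integrable functions $b,c$ on $Y$ with values in a Hilbert space, put
$$
\mc E_t(b,c):=\frac1t\int_Y\la(1-P_t)b,c\ra\dd\mu=\frac1{2t}\iint\la b(y)-b(y'),c(y)-c(y')\ra P_t(y,y')\dd\mu(y)\dd\mu(y').
$$
As $t\to0$, this tends to $\int\la Ab,c\ra\dd\mu$ if $b\in D(A)$. The spectral gap gives, for real $b\in L^2(Y)$,
\be\label{poincare}
\gamma\Var_\mu b\leq\liminf_{t\to0}\mc E_t(b,b).
\ee
By C3, the law of $X_t$ has a density $\pi_t$ which is bounded uniformly for $t\geq t_0$, for each $t_0>0$.

Factor $V=vw$, where $v=|V|^{1/2}$ and $w=v\sgn V$. Since $|v_y-v_{y'}|^2\leq|V_y-V_{y'}|$, we have $v\in C_y(L^2_x\cap L^\infty_x)$. By H\"older's inequality, multiplication by $v_y$ or $w_y$ is bounded, uniformly in $y$, along each of the arrows
\be\label{mult}
L^{p,2}\to L^2\to L^{p',2},\qquad L^2+L^\infty\to L^2\to L^1\cap L^2.
\ee

\subsection{Outline of proofs}
Both theorems follow from one estimate.

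\begin{proposition}[Local decay]\label{local}
Let $G\in L^2_{\omega,t,x}$ be adapted and let $\phi$ be the solution of
\be\label{phi}
\phi=\mc D(iV\phi+vG).
\ee
Then $\|v\phi\|_{L^2_{\omega,t,x}}\les\|G\|_{L^2_{\omega,t,x}}$.
\end{proposition}

To prove it, we average $|\phi\ra\la\phi|$ over the paths with $X_t=y$ and integrate in time with a small damping $\eta$. The result is a positive operator $F(y)$ that solves
$$
(\eta+A)F=i[H_y,F]+R,
$$
where $R$ comes from the source.

Pairing this equation with any function of $F$ removes the commutator. The function $F$ itself is a poor choice, because we have no bound on its norm as $\eta\to0$. We use the bounded function $F(1+F)^{-1}$ instead. If $F$ were a scalar and $A=-\Delta_y$, the dissipative term would become $\int|\nabla_y\log(1+F)|^2$. Lemma \ref{log} gives the same control for each diagonal matrix element of $F$.

If Proposition \ref{local} were false, a sequence of such $F$ would therefore converge to a kernel in $L^p(\R^{2d})$ that is independent of $y$. This kernel commutes with every $H_y$, so it vanishes by unique continuation. On the other hand, the compactness of $v_ye^{-it\Delta}v_{y'}$ prevents it from vanishing. Since the limit is not required to be in $L^2$, eigenvalues and resonances are excluded together.

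\section{Proofs}
\subsection{Free evolution bounds}
We use the dispersive estimate
\be\label{free_decay}
\|e^{-it\Delta}f\|_{L^2+L^\infty}\les k(t)\|f\|_{L^1\cap L^2}
\ee
and the endpoint estimate of Keel--Tao \cite[Theorem 10.1]{KeTa}: the function $\psi=e^{-it\Delta}f+\mc D\Phi$ belongs to $C_tL^2_x$ and, uniformly over intervals $[0,T]$,
\be\label{KT}
\|\psi\|_{L^\infty_tL^2_x\cap L^2_tL^{p,2}_x}\les\|f\|_2+\|\Phi\|_{L^1_tL^2_x+L^2_tL^{p',2}_x}.
\ee
For the same $\psi$,
\be\label{mass}
\|\psi(t)\|_2^2=\|f\|_2^2+2\re\int_0^t\la\psi,\Phi\ra\dd s.
\ee
This follows by differentiating $e^{it\Delta}\psi(t)$ when $\Phi\in L^1_tL^2_x$, and by density and \eqref{KT} in general.

As $V$ is bounded, Picard iteration solves \eqref{lin} and \eqref{phi} along each path. The solutions are adapted. On $[0,T]$ their $L^\infty_tL^2_x$ norm is at most $C_T$ times that of the solution with the same data and source but no potential.

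Fix an orthonormal basis $(e_j)$ of $L^2(\R^d)$, and let $\Pi_N$ be the orthogonal projection onto the span of $e_1,\ldots,e_N$.

\begin{lemma}\label{compact}
As $N\to\infty$,
$$
\kappa_N:=\int_0^\infty\sup_{y,y'\in Y}\|(1-\Pi_N)v_ye^{-it\Delta}v_{y'}\|_{L^2\to L^2}\dd t\longrightarrow0.
$$
\end{lemma}
\begin{proof}
For fixed $t>0$ the kernel of $e^{-it\Delta}$ is bounded. Since $v\in C_yL^2_x$ and $Y$ is compact, the operators $v_ye^{-it\Delta}v_{y'}$ form a compact subset of $\mathfrak S_2$. Hence the integrand tends to zero for each $t>0$. It is $O(k(t))$ by \eqref{mult} and \eqref{free_decay}, so dominated convergence applies.
\end{proof}

\subsection{The time-integrated density matrix}
Call an adapted source $G$ \textbf{elementary} if $\|G(t)\|_2$ is bounded in $(t,\omega)$ and vanishes for $t$ outside a fixed compact subinterval of $(0,\infty)$. In this subsection and the next, $G$ is elementary. By \eqref{mass}, $\|\phi(t)\|_2$ is then bounded in $(t,\omega)$, and it vanishes for small $t$.

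Fix $\eta>0$. Let $d\nu=e^{-\eta t}\dd t\dd\mathbb P$, and let $\|\cdot\|_\nu$ be the norm of $L^2(\nu;L^2_x)$. Because $e^{-\eta t}=\int_t^\infty\eta e^{-\eta T}\dd T$, a linear inequality between squared $L^2_t$ norms that holds for every path and every interval $[0,T]$ also holds for $\nu$. Thus \eqref{phi}, \eqref{KT}, and \eqref{mult} give, uniformly in $\eta$,
\be\label{apriori}
\int\|\phi\|_p^2\dd\nu\les\|v\phi\|_\nu^2+\|G\|_\nu^2.
\ee

For a bounded $\mathfrak S_1$-valued process $Z$ that vanishes for small $t$, set
$$
(\mc MZ)(y)=\int_0^\infty e^{-\eta t}\,\E\{Z(t)\mid X_t=y\}\,\pi_t(y)\dd t.
$$
The bound on $\pi_t$ shows that $\mc MZ\in L^\infty(Y;\mathfrak S_1)$. This function is characterized by
\be\label{M}
\int_Yb\,\mc MZ\dd\mu=\int b(X_t)Z(t)\dd\nu,\qquad b\in L^\infty(Y).
\ee
Like any conditional expectation, $\mc M$ preserves positivity and obeys Minkowski's inequality, and bounded operator-valued functions of $X_t$ can be taken out of it. Define
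$$
F=\mc M\big(|\phi\ra\la\phi|\big)\geq0,\qquad R=\mc M\big(|vG\ra\la\phi|+|\phi\ra\la vG|\big).
$$
We view $F$ and $R$ as elements of the Hilbert space $\mc H=L^2(Y;\mathfrak S_2)=L^2(Y\times\R^{2d})$. On this space $L=-\Delta_{x_1}+\Delta_{x_2}$ is self-adjoint, and $e^{itL}F=e^{-it\Delta}Fe^{it\Delta}$.

\begin{lemma}[Pillet's equation]\label{pillet}
$F$ belongs to the domains of both $A$ and $L$ in $\mc H$, and
\be\label{stationary}
(\eta+A)F=iLF+i[V_y,F]+R.
\ee
\end{lemma}
\begin{proof}
Let $\rho=|\phi\ra\la\phi|$ and $Z=i[V,\rho]+|vG\ra\la\phi|+|\phi\ra\la vG|$. The function $e^{it\Delta}\phi(t)$ is Lipschitz in $L^2$, with derivative $e^{it\Delta}(iV\phi+vG)$. The product rule therefore gives
$$
\rho(t)=\int_0^te^{i(t-s)L}Z(s)\dd s.
$$
Multiply by $b(X_t)$ and integrate against $\nu$. As $Z$ is adapted, \eqref{markov} replaces $b(X_t)$ by $(P_\tau b)(X_s)$, where $\tau=t-s$. By \eqref{M},
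$$
\int_YbF\dd\mu=\int_0^\infty e^{-\eta\tau}e^{i\tau L}\int_Y(P_\tau b)\,\mc MZ\dd\mu\dd\tau.
$$
Since $P_\tau=e^{-\tau A}$ is symmetric, this says that $F=(\eta+A-iL)^{-1}\mc MZ$. The self-adjoint operators $A\geq0$ and $L$ act in different variables. By the joint spectral theorem, this inverse maps $\mc H$ into $D(A)\cap D(L)$. Finally, $\mc MZ=i[V_y,F]+R$.
\end{proof}

\subsection{The logarithmic estimate}

\begin{lemma}\label{log}
If $\|g\|_2=1$ and $a(y)=\la g,F(y)g\ra$, then
$$
\gamma\Var_\mu\log(1+a)\leq2\|G\|_\nu\|v\phi\|_\nu.
$$
\end{lemma}
\begin{proof}
We pair \eqref{stationary} in $\mc H$ with
$$
\Theta=F(1+F)^{-1}=1-(1+F)^{-1}.
$$
Note that $0\leq\Theta\leq F$, so $\Theta\in\mc H$, and that $\tr(F\Theta)\geq0$.

\emph{The commutators.} Since $\Theta$ commutes with $F$, cyclicity of the trace gives $\tr([B,F]\Theta)=0$ for every bounded operator $B$. With $B=V_y$, this removes the potential term. With $B=t^{-1}e^{-it\Delta}$, it removes $LF$, because
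$$
t^{-1}[e^{-it\Delta},F]=t^{-1}(e^{itL}F-F)e^{-it\Delta}\longrightarrow iLF\quad\text{in $\mc H$ as $t\to0$.}
$$

\emph{The source.} We are left with
\be\label{upper}
\la AF,\Theta\ra_{\mc H}\leq\la R,\Theta\ra_{\mc H}=2\re\int\la v\Theta\phi,G\ra\dd\nu\leq2\|G\|_\nu\|v\phi\|_\nu.
\ee
The last step holds because $\Theta F\Theta\leq F$, so that
$$
\|v\Theta\phi\|_\nu^2=\int_Y\tr(v\Theta F\Theta v)\dd\mu\leq\int_Y\tr(vFv)\dd\mu=\|v\phi\|_\nu^2.
$$

\emph{The dissipation.} Given $y_1,y_2\in Y$, write
$$
B_j=1+F(y_j),\qquad b_j=1+a(y_j)=\|B_j^{1/2}g\|_2^2,\qquad Q=B_1^{-1/2}(B_1-B_2)B_2^{-1/2}.
$$
Then $b_1-b_2=\la B_1^{1/2}g,QB_2^{1/2}g\ra$, while $\Theta(y_1)-\Theta(y_2)=B_2^{-1}(B_1-B_2)B_1^{-1}$. Consequently,
$$
\tr\big[(F(y_1)-F(y_2))(\Theta(y_1)-\Theta(y_2))\big]=\|Q\|_{\mathfrak S_2}^2\geq\frac{(b_1-b_2)^2}{b_1b_2}\geq(\log b_1-\log b_2)^2.
$$
The last inequality is $e^s+e^{-s}-2\geq s^2$. Integrating against $P_t(y_1,y_2)$, we get
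$$
\mc E_t(F,\Theta)\geq\mc E_t\big(\log(1+a),\log(1+a)\big).
$$
Let $t\to0$ and apply \eqref{poincare} and \eqref{upper}.
\end{proof}

\subsection{Unique continuation}
We need the following classical theorem \cite[Theorem XIII.63]{ReSi}: if $U\in H^2_{loc}$ satisfies $|\Delta U|\leq C|U|$ on a connected open set in Euclidean space and vanishes on a nonempty open subset, then $U=0$.

By H\"older's inequality, a kernel in $L^p(\R^{2d})$ defines a bounded operator from $L^{p'}$ to $L^p$.

\begin{lemma}\label{unique}
Suppose that $F_\infty\in L^p(\R^{2d})$ and
\be\label{commute}
\la H_yf,F_\infty g\ra=\la f,F_\infty H_yg\ra\qquad\text{for all }f,g\in C_c^\infty,\ y\in\supp\mu.
\ee
Then $F_\infty=0$.
\end{lemma}
\begin{proof}
Subtracting \eqref{commute} at two points $y$ and $y'$ gives
$$
\big[V_y(x_1)-V_y(x_2)-V_{y'}(x_1)+V_{y'}(x_2)\big]F_\infty(x_1,x_2)=0\quad\text{a.e.}
$$
Let $y,y'$ range over a countable set whose potentials are uniformly dense in $\{V_y:y\in\supp\mu\}$. By Assumption \ref{nontrivial}, $F_\infty=0$ a.e.\ on $\mc O\times\R^d$. Hence every function in the range of $F_\infty$ vanishes on $\mc O$.

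Now fix $y\in\supp\mu$ and let $B=H_y+c$, where $c=1+\|V_y\|_\infty$. On $L^{p'}$ the operator $-B$, with domain $W^{2,p'}$, is a bounded perturbation of $\Delta$ and generates a semigroup with $\|e^{-sB}\|\leq e^{-s}$. For $g\in C_c^\infty$ and $r>0$, define
$$
g_r=\int_0^\infty q(r,s)e^{-sB}g\dd s\in W^{2,p'},\qquad q(r,s)=\frac{r}{\sqrt{4\pi s^3}}\,e^{-r^2/4s}.
$$
Since $\partial_r^2q=\partial_sq$, integration by parts gives $\partial_r^2g_r=Bg_r$. As $r\to0$, the probability densities $q(r,\cdot)$ concentrate at $s=0$, so $g_r\to g$ in $L^{p'}$.

By density, \eqref{commute} holds with $g_r$ in place of $g$. Thus $U(r,x)=(F_\infty g_r)(x)$, which is in $L^p_{loc}\subset L^2_{loc}$, is a distributional solution of
$$
(\partial_r^2+\Delta_x)U=(V_y+c)U\quad\text{on }(0,\infty)\times\R^d.
$$
It belongs to $H^2_{loc}$ by elliptic regularity, and it vanishes on $(0,\infty)\times\mc O$. Therefore $U=0$. Letting $r\to0$ gives $F_\infty g=0$.
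\end{proof}

\subsection{Local decay}
\begin{proof}[Proof of Proposition \ref{local}]
Elementary sources are dense among adapted ones, and $G\mapsto v\phi$ is continuous in $L^2_{\omega,t,x}$ on bounded time intervals. So it suffices to prove the estimate for elementary $G$.

Suppose that no constant works. By monotone convergence and rescaling, there are elementary sources $G_n$ and dampings $\eta_n\to0$ such that
\be\label{normal}
\|v\phi_n\|_{\nu_n}=1,\qquad\|G_n\|_{\nu_n}\to0.
\ee
The law of $X_0$ is allowed to depend on $n$. Let $F_n$ and $R_n$ be the corresponding averages. By Minkowski's inequality and \eqref{apriori},
\be\label{bounded}
\int_Y\|F_n(y)\|_{L^p(\R^{2d})}\dd\mu\leq\int\|\phi_n\|_p^2\dd\nu_n\les1.
\ee
Passing to a subsequence, we may assume that $\int_YF_n\dd\mu$ converges weakly in $L^p(\R^{2d})$ to some $F_\infty$.

For $f,g\in C_c^\infty$, equation \eqref{stationary} reads
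\be\label{tested}
A\la f,F_ng\ra=i\la H_yf,F_ng\ra-i\la f,F_nH_yg\ra+r_n,\qquad r_n=\la f,(R_n-\eta_nF_n)g\ra.
\ee
By the Cauchy--Schwarz inequality and \eqref{bounded}, $\|r_n\|_{L^1(Y)}\leq C_{f,g}(\|G_n\|_{\nu_n}+\eta_n)\to0$.

\smallskip
\emph{Step 1: $F_n$ becomes independent of $y$.} We claim that for all $f,g\in C_yL^{p'}_x$,
\be\label{limit}
\la f_y,F_n(y)g_y\ra\longrightarrow\la f_y,F_\infty g_y\ra\quad\text{in }L^1(Y).
\ee
Such $f$ and $g$ are uniform limits of simple functions of $y$ with values in $C_c^\infty$. By \eqref{bounded} and polarization, it is enough to consider $a_n(y)=\la g,F_n(y)g\ra\geq0$ for a fixed $g\in C_c^\infty$ with $\|g\|_2=1$.

By \eqref{bounded} and \eqref{tested}, both $a_n$ and $Aa_n$ are bounded in $L^1(Y)$. Since $P_s$ is a contraction on $L^1(Y)$, and by C3,
$$
\|a_n-P_ta_n\|_{L^1(Y)}=\Big\|\int_0^tP_sAa_n\dd s\Big\|_{L^1(Y)}\leq Ct,\qquad\|P_ta_n\|_{L^\infty(Y)}\leq C_t.
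$$
Hence the sequence $(a_n)$ is uniformly integrable.

Define numbers $c_n$ by $\log(1+c_n)=\int\log(1+a_n)\dd\mu$. They are bounded, by Jensen's inequality. By Lemma \ref{log} and \eqref{normal}, $\log(1+a_n)-\log(1+c_n)\to0$ in $L^2(Y)$. So $a_n-c_n\to0$ in measure, and then in $L^1(Y)$ by uniform integrability. Since $\int a_n\dd\mu\to\la g,F_\infty g\ra$, the numbers $c_n$ have this limit too, which proves \eqref{limit}.

\smallskip
\emph{Step 2: the limit vanishes.} Let $f,g\in C_c^\infty$ and $b_n=\la f,F_ng\ra$. By \eqref{limit} and \eqref{tested}, $b_n$ tends to a constant in $L^1(Y)$, while $Ab_n$ tends in $L^1(Y)$ to the continuous function
$$
\beta(y)=i\la H_yf,F_\infty g\ra-i\la f,F_\infty H_yg\ra.
$$
Passing to the limit in $b_n-P_tb_n=\int_0^tP_sAb_n\dd s$ gives $\int_0^tP_s\beta\dd s=0$. Dividing by $t$ and letting $t\to0$, we find that $\beta=0$ a.e., hence everywhere on $\supp\mu$. By Lemma \ref{unique}, $F_\infty=0$.

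\smallskip
\emph{Step 3: contradiction.} Since $v_ye_j\in C_yL^{p'}_x$, \eqref{limit} now shows that for each $N$
$$
\|\Pi_Nv\phi_n\|_{\nu_n}^2=\sum_{j=1}^N\int_Y\la v_ye_j,F_n(y)v_ye_j\ra\dd\mu\longrightarrow0.
$$
On the other hand, $v\phi_n=v\mc D\big(v(iw\phi_n+G_n)\big)$. Young's inequality on each interval $[0,T]$ gives
$$
\|(1-\Pi_N)v\phi_n\|_{\nu_n}\leq\kappa_N\|iw\phi_n+G_n\|_{\nu_n}\leq\kappa_N(1+o(1)).
$$
By \eqref{normal}, $\kappa_N\geq1$ for every $N$. This contradicts Lemma \ref{compact}.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{linear}]
The statement about energy is the case $\epsilon=0$ of Theorem \ref{main}, in which \eqref{small} is no restriction. Here we prove \eqref{strichartz} and \eqref{decay}.

\smallskip
\emph{Strichartz estimates.} Let $Ku=iw\mc D(vu)$. By \eqref{mult} and \eqref{free_decay}, the kernel of this Volterra operator satisfies $\|K(t,s)\|_{L^2\to L^2}\les k(t-s)$. We claim that, for square-integrable adapted $u$ and uniformly in $T$,
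\be\label{volterra}
\|u\|_{L^2(\Omega\times[0,T]\times\R^d)}\les\|(1-K)u\|_{L^2(\Omega\times[0,T]\times\R^d)}.
\ee
Indeed, on $[0,T]$ the function $\phi=i\mc D(vu)$ solves \eqref{phi} with $G=i(1-K)u$, and $u=w\phi-iG$. Extend $G$ by zero and apply Proposition \ref{local}.

Let $\psi^0=e^{-it\Delta}\psi_0-i\mc D\Psi$ be the free solution and put $u=w\psi$. Duhamel's formula reads
\be\label{duhamel}
\psi=\psi^0+i\mc D(vu),\qquad(1-K)u=w\psi^0.
\ee
By \eqref{volterra} and \eqref{mult}, $\|u\|_{L^2_{\omega,t,x}}\les\|\psi^0\|_{L^2_{\omega,t}L^{p,2}_x}$. Applying \eqref{KT} to both terms of $\psi$ proves \eqref{strichartz}.

\smallskip
\emph{Pointwise decay.} Normalize the bracket in \eqref{decay} to be $1$. By \eqref{free_decay} and Minkowski's inequality,
$$
\|\psi^0(t)\|_{L^2_\omega(L^2_x+L^\infty_x)}\les k(t)+(k\ast k)(t)\les k(t).
$$
For $\delta>0$, consider the locally bounded functions
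$$
a(t)=\|u(t)\|_{L^2_{\omega,x}},\qquad b(T)=\Big(\int_0^Te^{-2\delta(T-t)}a(t)^2\dd t\Big)^{1/2}.
$$
We apply \eqref{volterra} to $u_T(t)=e^{-\delta(T-t)}u(t)$. By \eqref{duhamel},
$$
[(1-K)u_T](t)=e^{-\delta(T-t)}\Big(w\psi^0(t)+\int_0^t(1-e^{-\delta\tau})K(t,t-\tau)u(t-\tau)\dd\tau\Big).
$$
Minkowski's inequality in $\tau$ then yields the scalar inequality
\be\label{renewal}
b(T)\leq C_\delta k(T)+\int_0^Tk_\delta(\tau)b(T-\tau)\dd\tau,\qquad k_\delta(\tau)=C(1-e^{-\delta\tau})k(\tau),
\ee
where $C$ is independent of $\delta$. By dominated convergence, we can fix $\delta$ so that $\|k_\delta\|_{L^1}\leq2^{-1-d/2}$.

Integrating \eqref{renewal} over bounded intervals gives $\|b\|_{L^1}\les1$. Next let $M(T)=\sup_{[0,T]}b/k$, and split the integral in \eqref{renewal} at $\tau=T/2$. Since $k(T/2)\leq2^{d/2}k(T)$,
$$
b(T)\leq C_\delta k(T)+\tfrac12M(T)k(T)+2^{d/2}C\|b\|_{L^1}k(T).
$$
Thus $M(T)\leq C'+\frac12M(T)$, which means that $b\les k$.

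It follows that $\int_n^{n+1}a\dd t\leq e^\delta b(n+1)\les k(n)$ for $n\geq0$, so $k\ast a\les k$. By \eqref{duhamel}, \eqref{free_decay}, and \eqref{mult},
$$
\|\psi(t)\|_{L^2_\omega(L^2_x+L^\infty_x)}\les k(t)+(k\ast a)(t)\les k(t),
$$
which is \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\mc N(f)=\epsilon(\chi\ast|f|^2)f$ and $m=\|\psi_0\|_2$. The H\"older and Young inequalities in Lorentz spaces \cite{ONe} give the bounded inclusions
$$
\begin{gathered}
L^{d/2,\infty}\ast L^1\subset L^{d/2,\infty},\qquad L^{d/2,\infty}\cdot L^{p,2}\subset L^{p',2},\\
L^2\cdot L^{p,2}\subset L^{d/(d-1),1},\qquad L^{d/2,\infty}\ast L^{d/(d-1),1}\subset L^{d,\infty},\qquad L^{d,\infty}\cdot L^2\subset L^{p',2}.
\end{gathered}
$$
Apply the first line to $(\chi\ast|f|^2)(f-g)$ and the second to $(\chi\ast(|f|^2-|g|^2))g$. We obtain
\be\label{hartree}
\|\mc N(f)-\mc N(g)\|_{L^{p',2}}\les|\epsilon|\,\|\chi\|_{L^{d/2,\infty}}(\|f\|_2+\|g\|_2)^2\|f-g\|_{L^{p,2}}.
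\ee

\smallskip
\emph{Existence and uniqueness.} Fix a path, an interval $I=[s,s+\tau]$, and $f\in L^2$ with $\|f\|_2=m$. On $S=C(I;L^2)\cap L^2(I;L^{p,2})$ define
$$
(\Gamma\psi)(t)=e^{-i(t-s)\Delta}f+i\int_s^te^{-i(t-r)\Delta}\big(V\psi+\mc N(\psi)\big)(r)\dd r.
$$
For the energy estimate we shall also need the maps $J_n\Gamma$, where $J_n$ is the Fourier projection onto the cube $[-n,n]^d$. By M.~Riesz's theorem and interpolation, the $J_n$ are uniformly bounded on $L^2$ and on $L^{p,2}$, and they converge strongly to the identity on both.

By \eqref{KT}, $\Gamma0$ and all $J_n\Gamma0$ have norm at most $C_0m$ in $S$. By \eqref{KT}, \eqref{hartree}, and \eqref{small}, all these maps have Lipschitz constant $O(\tau+\theta)$ on the subset of $S$ where $\|\psi\|_{L^\infty_tL^2_x}\leq2C_0m$. Choose $\tau$ and $\theta$, independently of the path, so that this constant is at most $1/2$. Each map is then a contraction of the ball of radius $2C_0m$ in $S$.

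Since $V$ and $\chi$ are real, \eqref{mass} shows that every solution in $S$ conserves mass. This gives uniqueness in $S$ and allows us to iterate with the same $\tau$. The resulting global solution is adapted, being built from Picard iterates, and $\|\psi\|_{L^2([0,T];L^{p,2})}\leq C_Tm$.

\smallskip
\emph{Global bounds.} The difference $\psi-\tilde\psi$ solves \eqref{lin} with source $\mc N(\tilde\psi)-\mc N(\psi)$. Cut this source off at time $T$ and apply \eqref{strichartz} and \eqref{hartree}:
$$
\E\|\psi-\tilde\psi\|_{L^2([0,T];L^{p,2})}^2\les\E\|\psi_0-\tilde\psi_0\|_2^2+\theta^2\,\E\|\psi-\tilde\psi\|_{L^2([0,T];L^{p,2})}^2.
$$
The last term is finite and can be absorbed if $\theta$ is small. Letting $T\to\infty$ proves the second bound in \eqref{lip}, and the first is the case $\tilde\psi=0$.

In particular, $V\psi+\mc N(\psi)\in L^2_tL^{p',2}_x$ almost surely. Applying \eqref{KT} to the tails of this function shows that $e^{it\Delta}\psi(t)$ is Cauchy in $L^2$ as $t\to\infty$.

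\smallskip
\emph{Energy.} Recall from Section \ref{conditions} that $h=1$. By the weak Young inequality and the Gagliardo--Nirenberg inequality,
$$
\Big|\int(\chi\ast|f|^2)|f|^2\dd x\Big|\les\|\chi\|_{L^{d/2,\infty}}\|f\|_{2d/(d-1)}^4\les\|\chi\|_{L^{d/2,\infty}}\|f\|_2^2\|\nabla f\|_2^2.
$$
Hence, if $\theta$ is small and $\|f\|_2\leq2C_0m$,
\be\label{coercive}
\tfrac14\|\nabla f\|_2^2-Cm^2\leq E(y,f)\leq\|\nabla f\|_2^2+Cm^2.
\ee
Set $E(y,f)=+\infty$ for $f\notin H^1$. Then $E(y,\cdot)$ is lower semicontinuous on this ball of $L^2$. Indeed, an $L^2$-convergent sequence of bounded energy converges weakly in $H^1$ and strongly in $L^{2d/(d-1)}$.

Let $e(t)=\E E(X_t,\psi(t))$. It suffices to prove that, if $e(s)<\infty$ and $s\leq t\leq s+\tau$, then
\be\label{monotone}
e(t)\leq e(s)+C\,\E\int_s^t\|\psi(r)\|_{L^{p,2}}^2\dd r.
\ee
For then $e(t)-C\,\E\int_0^t\|\psi\|_{L^{p,2}}^2\dd r$ is nonincreasing. The integral term is increasing and $O(\E m^2)$ by \eqref{lip}, and $e(t)\geq-C\,\E m^2$ by \eqref{coercive}. So $e(t)$ converges, and \eqref{energy} follows from the upper bound in \eqref{coercive} at $t=0$.

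To prove \eqref{monotone}, take $f=\psi(s)$ in $\Gamma$ and let $\psi_n$ be the fixed point of $J_n\Gamma$. It is adapted, and
\be\label{galerkin}
\|\psi_n\|_S\leq2C_0m,\qquad\|\psi_n-\psi\|_S\leq2\|(1-J_n)\psi\|_S\longrightarrow0.
\ee
By Bernstein's inequality, $\psi_n\in C^1(I;H^2)$, with norm at most $C_nm$. It solves $\partial_r\psi_n=iJ_n\xi$, where $\xi=H_{X_r}\psi_n+\mc N(\psi_n)$. The energy with frozen parameter is therefore stationary:
$$
\partial_rE(y,\psi_n(r))\big|_{y=X_r}=\re\la\xi,iJ_n\xi\ra=0.
$$
Integrate this identity in $r$ and sum by parts in the potential term, along partitions $s=t_0<\ldots<t_\ell=t$ whose mesh tends to zero. Since $r\mapsto V_{X_r}$ is continuous in $L^\infty$, we get
\be\label{parts}
E(X_t,\psi_n(t))-E(X_s,\psi_n(s))=\lim\frac12\sum_{j=0}^{\ell-1}\int(V_{X_{t_{j+1}}}-V_{X_{t_j}})|\psi_n(t_j)|^2\dd x.
\ee
The same summation by parts bounds the sums by $C_nm^2$, so we may take expectations. The term $j=0$ tends to zero by the continuity of paths.

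For $j\geq1$ the law of $X_{t_j}$ is absolutely continuous, and we condition on $\mc F_{t_j}$. By \eqref{markov}, this replaces the increment of the potential by $(P_\sigma V-V)(\cdot,X_{t_j})$, where $\sigma=t_{j+1}-t_j$. By hypothesis, $P_\sigma V-V=-\int_0^\sigma P_rAV\dd r$ is $O(\sigma)$ in $L^\infty_yL^{d/2,\infty}_x$. By H\"older's inequality, the $j$-th term has expectation $O\big(\sigma\,\E\|\psi_n(t_j)\|_{L^{p,2}}^2\big)$. These bounds form a Riemann sum of a continuous function, so \eqref{parts} gives
$$
\E E(X_t,\psi_n(t))\leq\E E(X_s,J_n\psi(s))+C\,\E\int_s^t\|\psi_n(r)\|_{L^{p,2}}^2\dd r.
$$
Finally let $n\to\infty$, using \eqref{coercive} and \eqref{galerkin}. Lower semicontinuity and Fatou's lemma apply on the left, and dominated convergence applies on the right. This proves \eqref{monotone} and the theorem.
\end{proof}

\end{document}
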